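\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Xsp}{\mathbb X}
\newcommand{\MM}{\mathcal M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\hJJ}{\widehat{\mathcal J}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\hSc}{\widehat{\mathcal S}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Bc}{\mathcal B}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Mon}{\mathfrak M}
\newcommand{\Ran}{\R_{\mathrm{an}}}
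\newcommand{\Rexp}{\R_{\mathrm{an},\exp}}

\title{On the Growth of Tame Risks and the Concentration\\ of Their Empirical Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concentration inequalities for the minimizers of empirical risks assume that the true risk grows like a power of the distance to its minimizers. This assumption is commonly justified by the \L{}ojasiewicz inequality. However, the expectation of a semi-algebraic loss need not be semi-algebraic, or even definable in a polynomially bounded structure, and the classical inequality does not apply to it.
This paper proves a \L{}ojasiewicz inequality for all bounded parametric integrals of globally subanalytic functions, with an exponent that is uniform in families. The proof truncates logarithmic-exponential series.
As a consequence, the H\"older error bound and the Bernstein--Tsybakov margin condition hold automatically for bounded subanalytic losses and subanalytic distributions. No convexity, continuity, uniqueness or correct specification is needed. Empirical minimizers then always concentrate at a polynomial rate, and their excess risk is $O(n^{-\gamma})$ for some $\gamma>1/2$. When the optimal loss function is unique, the rate is either parametric or an exact, locally minimax power of $n$, up to factors $n^{o(1)}$.
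Examples show that this power can be irrational, and that the gradient form of the \L{}ojasiewicz inequality is false for these risks. Applications are given to barycenters on analytic manifolds, classification, clustering and problems with expectation constraints.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a set $\Xsp$, let $\MM$ be a set of parameters and let $l:\MM\times\Xsp\to\R$ be a loss, which may include a regularization term. Given independent samples $X_1,\dots,X_n$ from $\mu$, Empirical Risk Minimization (ERM) estimates the minimizers $\Sc$ of the risk $\JJ$ by the minimizers $\hSc$ of the empirical risk $\hJJ$, where
\begin{equation}\label{eq:risks}
\JJ(\phi)=\E_{X\sim\mu}[l(\phi,X)],\qquad \hJJ(\phi)=\frac1n\sum_{i=1}^n l(\phi,X_i).
\end{equation}
Empirical process theory shows that $\JJ$ is close to its infimum $\JJ_*$ on $\hSc$. To deduce a rate for the distance $\vartheta$ from $\hSc$ to $\Sc$, one uses an \emph{error bound}
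\begin{equation}\label{eq:growth}
\tau\,\vartheta(\phi,\Sc)^\beta\le \JJ(\phi)-\JJ_* .
\end{equation}
It is one of the five assumptions under which \citet{escande} proves the concentration of $\hSc$. That paper closes by noting that its assumptions must be verified anew for each problem, and by calling for theorems that avoid this step.

There is a natural candidate for such a theorem. Most losses used in finite dimension are semi-algebraic or subanalytic, and continuous functions of this kind satisfy \eqref{eq:growth} on compact sets by the \L{}ojasiewicz inequality. The difficulty is that \eqref{eq:growth} concerns the \emph{integral} of the loss. If $U_1,U_2$ are independent and uniform on $(0,1)$, then $\P(U_1U_2\le x)=x-x\log x$, which is not subanalytic. In the same way,
\begin{equation}\label{eq:example}
\JJ(x,y)=(x+xy\log x)^2,\qquad (x,y)\in[0,1]^2,
\end{equation}
is the risk of a bounded semi-algebraic loss under the uniform measure on a square. It vanishes on the curve $x=e^{-1/y}$. Integration therefore creates the very flat functions whose absence underlies the classical inequality.

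The main result of this paper is that \eqref{eq:growth} holds nevertheless.

\subsection{Applications}

The following problems illustrate why \eqref{eq:growth} is hard to check by hand. They are treated in Section~\ref{sec:applications}.

\begin{description}
\item[Barycenters.] On a compact manifold the squared distance is neither convex nor smooth. The barycenter need not be unique, and the Hessian of the risk can vanish there. Empirical barycenters then converge more slowly than $n^{-1/2}$, which is called smeariness. The limit theorem of \citet{eltzner} assumes that the degeneracy has finite order.
\item[Classification and clustering.] The $0$--$1$ loss of a neural network is discontinuous and its parameters are not identifiable. If the Bayes classifier lies outside the model, the excess risk is the integral of a function that changes sign, and conditions on the label noise do not prevent cancellation. The same cancellation occurs for $k$-means.
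\item[Expectation constraints.] In chance-constrained programming and in Neyman--Pearson classification, the feasible set is itself defined by integrals. Its stability is usually obtained from a constraint qualification.
\end{description}

\subsection{Problem History and Related Works}

\subsubsection{Rates Under a Growth Assumption}

The derivation of rates from \eqref{eq:growth} and an entropy bound is classical \citep[Section 3.2]{vdvw}. It was developed for Fr\'echet means by \citet{schotz} and \citet{ahidar}. \citet{escande} replaces entropy by stability, at the price of a second error bound for $\hJJ$. \citet{zekhnini} treat non-convex losses and general sets of minimizers, assuming quadratic growth. The setting closest to the present one is that of \citet{nguyen}, who allow discontinuous losses definable in an o-minimal structure. They obtain an excess risk of order $n^{-1/2}$, and a rate for the distance when \eqref{eq:growth} is assumed.

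Faster rates for the excess risk follow from a margin or Bernstein condition, which is the analogue of \eqref{eq:growth} for the $L^2(\mu)$ distance between losses \citep{tsybakov,bartlett,koltchinskii}. Some restriction on $\mu$ is necessary. Even for a fixed distribution, the general guarantee for ERM over an infinite VC class is only $o(n^{-1/2})$ \citep{hanneke}.

\subsubsection{\L{}ojasiewicz Inequalities for Integrals}

The classical inequality \citep[Theorem 6.4]{bm} applies when the risk happens to remain subanalytic. This is the case for analytic losses and compactly supported data \citep{dereich}, and for ReLU networks with the square loss and piecewise polynomial data \citep{eberle,jentzen}.

In general, integrals of subanalytic functions are \emph{constructible}: they are polynomials in subanalytic functions and their logarithms \citep{clr,cm11}. They are thus definable in the o-minimal structure $\Rexp$. This structure is only exponentially bounded \citep{ddm94}. It yields \eqref{eq:growth} with the power replaced by the reciprocal of an iterated exponential, and hence a rate given by the reciprocal of an iterated logarithm of $n$. Polynomial \emph{upper} bounds for constructible functions are known \citep{cm11,cm13,bsv}. A lower bound such as \eqref{eq:growth} has to control cancellations along curves like $x=e^{-1/y}$, and does not appear to have been available. \citet{kaiser} has shown that functions of several variables built from subanalytic functions and logarithms can indeed behave exponentially.

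\subsection{Contributions}

Theorem~\ref{thm:loj} is a \L{}ojasiewicz inequality for bounded constructible maps. It turns the error bound and the margin condition into theorems (Theorems~\ref{thm:growth} and~\ref{thm:margin}). Their hypotheses can be read off the formulas defining $l$ and $\mu$, without locating the minimizers. Polynomial concentration and fast rates then follow by standard localization (Theorem~\ref{thm:concentration}). Theorem~\ref{thm:exact} identifies the exact exponent when the optimal loss function is unique.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:assumptions} the assumptions. The results are stated in Section~\ref{sec:main}, together with examples showing their limits, and proved in Section~\ref{sec:proofs}. Section~\ref{sec:applications} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Facts on Tame Functions}

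A restricted analytic function is a function on $[-1,1]^k$ given by a power series that converges on a neighborhood of this cube. The structure $\Ran$ is the real field with all these functions, and $\Rexp$ is obtained by adding the exponential. A set or a map is called \emph{subanalytic} if it is first-order definable in $\Ran$ (that is, globally subanalytic), and \emph{definable} if it is first-order definable in $\Rexp$. Semi-algebraic maps and restrictions of analytic maps to compact boxes are subanalytic. Subanalyticity is preserved by composition, case distinctions and partial minimization.

Both structures are o-minimal, and the following consequences will be used freely \citep{dries98}. Definable sets are Borel. Their dimension does not increase under definable maps, is at most that of a projection plus the largest dimension of a fiber, and satisfies $\dim(\overline D\setminus D)<\dim D$. Definable functions of one variable have one-sided limits in $[-\infty,\infty]$. Subanalytic surjections have subanalytic sections. Subanalytic families of functions are VC-subgraph classes; when uniformly bounded, they are therefore totally bounded in $L^2(\mu)$ \citep[Theorem 2.6.7]{vdvw}.

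A function on a subanalytic set is \emph{constructible} if it is a finite sum $\sum_i f_i\prod_j\log g_{ij}$, where the $f_i$ and the $g_{ij}>0$ are subanalytic and the products are finite, possibly empty. A map is constructible if its components are.

\begin{fact}[{\citealp[Theorem 1.3]{cm11}}]\label{fact:int}
If $f$ is constructible on $D\times\R^q$ and $f(x,\cdot)$ is integrable for every $x\in D$, then $x\mapsto\int f(x,u)\,du$ is constructible.
\end{fact}

\begin{fact}[{Hironaka; \citealp[Theorem 0.1 and Corollary 4.9]{bm}}]\label{fact:res}
(i) A compact subanalytic set is the image, under an analytic map, of a compact analytic manifold of the same dimension.
(ii) Let $w$ be an analytic function on an analytic manifold $Y$, not identically zero on any component. There is a proper surjective analytic map from a manifold $Y'$ to $Y$, which is a local isomorphism on a dense open set, such that near each point of $Y'$ the pull-back of $w$ is a monomial in suitable local coordinates times a non-vanishing analytic function.
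\end{fact}

\begin{fact}[{\citealp{marker,pillay,dries05}}]\label{fact:lim}
The closure of a subanalytic family of sets, for the pointwise convergence of indicator functions, is a subanalytic family.
\end{fact}

Applied to subgraphs, Fact~\ref{fact:lim} shows that the pointwise closure of a uniformly bounded subanalytic family of functions is again such a family: a limit function is the fiberwise supremum of a limit of subgraphs.

\subsection{Transseries}

Let $\Mon$ be a totally ordered abelian group, written multiplicatively, whose elements are called monomials. The Hahn field $\R((\Mon))$ consists of the formal sums $\sum_{\mm}c_\mm\mm$ with real coefficients such that each non-empty subset of the support has a largest element. A non-zero element can be written $c\,\mm(1+\varepsilon)$, where $c$ is real, $\mm$ is the leading monomial and $\varepsilon$ is infinitesimal. It is positive if $c>0$. Restricted analytic functions act on $\R((\Mon))$ by Taylor expansion, and $\R((\Mon))$ is real closed if $\Mon$ is divisible.

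The field $\T$ of logarithmic-exponential series, or transseries, contains expressions such as $\xi\log\xi+2+e^{-\xi}$ in an infinitely large variable $\xi$. Only the following properties are needed \citep[see also][Appendix A]{adh}.

\begin{fact}[{\citealp{dmm94,dmm97,dmm01}}]\label{fact:T}
There is an elementary extension $\T$ of $\Rexp$ such that:
\begin{enumerate}
\item[(i)] As an ordered field with restricted analytic functions, $\T$ is the increasing union of Hahn fields $\R((\Mon_j))$, $j\in\N$. Each group $\Mon_j$ is divisible and has an upper bound in $\T$.
\item[(ii)] For every monomial $\mm$, all the monomials in the support of $\log\mm$ are larger than $1$.
\item[(iii)] A real closed subfield of $\T$ that contains $\R$ and is closed under restricted analytic functions is closed under all subanalytic functions.
\end{enumerate}
\end{fact}

Being an elementary extension means that definable sets and maps extend to $\T$, and that a first-order statement about them holds in $\T$ if and only if it holds in $\R$.

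\subsection{Notation}

The Euclidean norm is $|\cdot|$, the Euclidean distance is $\vartheta$, and $\vartheta(A;B)=\sup_{a\in A}\vartheta(a,B)$. The norm of $L^2(\mu)$ is $\|\cdot\|$. Integrals are written $\mu f$, and $\mu_n$ is the empirical measure. Let $l_\phi=l(\phi,\cdot)$, $\JJ_*=\inf\JJ$, $\hJJ_*=\inf\hJJ$ and $\Ec(\phi)=\JJ(\phi)-\JJ_*$. So that minimizers need not be assumed to exist, set
\[
\Sc=\{\text{limits of convergent sequences }(\phi_j)\text{ with }\JJ(\phi_j)\to\JJ_*\},\qquad
\hSc=\{\phi:\hJJ(\phi)\le\hJJ_*+1/n\}.
\]
The set $\hSc$ contains all exact empirical minimizers, and $\Sc=\arg\min\JJ$ when $\MM$ is closed and $\JJ$ is lower semi-continuous. The letter $c$ denotes constants that depend on the problem but not on $n$ or $\delta$.

\section{Assumptions}\label{sec:assumptions}

\subsection{The Loss}

\begin{assumption}\label{ass:loss}
The non-empty sets $\MM\subseteq\R^d$ and $\Xsp\subseteq\R^m$ and the loss $l$ are subanalytic, and each $l_\phi$ is $\mu$-integrable.
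\end{assumption}

This covers the square, absolute, hinge and $0$--$1$ losses, ReLU networks, and the $\ell_1$, $\ell_0$ and rank penalties. It also covers the logistic loss and analytic activations with bounded arguments.

\subsection{The Measure}

\begin{assumption}\label{ass:measure}
The measure $\mu$ is the law of $T(U)$, where $T:\R^q\to\Xsp$ is subanalytic, $q\ge1$, and $U$ has a density proportional to a constructible function $p\ge0$.
\end{assumption}

Examples are finitely supported measures, uniform measures on bounded semi-algebraic sets, truncated Gaussians, Student laws with rational degrees of freedom, and finite mixtures and products of these. The measure may be singular and its support may be unbounded.

A problem satisfying both assumptions is called \emph{tame}. In a \emph{tame family}, the objects $\MM,\Xsp,l,T,p$ depend on a parameter $s$ in a subanalytic set $\Theta$, and are jointly subanalytic (jointly constructible for $p$). For a family, boundedness hypotheses are understood uniformly in $s$.

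\section{Main Results}\label{sec:main}

\subsection{A \L{}ojasiewicz Inequality for Integrals}

\begin{theorem}\label{thm:loj}
Let $F:D\to\R^k$ be a bounded constructible map and let $C=\overline{F(D)}$. Let $A\subseteq\R^k$ be a closed subanalytic set that meets $C$. There are $\beta\ge1$ and $\tau>0$ such that
\begin{equation}\label{eq:loj}
\tau\,\vartheta(y,C\cap A)^\beta\le\vartheta(y,A)\qquad\text{for all }y\in C.
\end{equation}
More generally, let $(D_s)$ and $(A_s)$ be subanalytic families with $A_s$ closed, let $F(s,x)$ be bounded and constructible on $\{(s,x):x\in D_s\}$, and let $C_s=\overline{F(s,D_s)}$. Then a single $\beta$ serves for all $s$ such that $C_s\cap A_s\neq\emptyset$, with $\tau$ depending on $s$.
\end{theorem}

The familiar form of the inequality, which compares two functions, is a special case.

\begin{corollary}\label{cor:two}
Let $f,g$ be bounded constructible functions on $D$ such that $g(x_j)\to0$ for every sequence with $f(x_j)\to0$. Then $\tau|g|^\beta\le|f|$ for some $\beta\ge1$ and $\tau>0$. In a bounded constructible family, a single $\beta$ serves for all members satisfying the hypothesis.
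\end{corollary}

\begin{proof}
Take $F=(f,g)$ and $A=\{0\}\times\R$. Either $C\cap A=\{(0,0)\}$ and \eqref{eq:loj} is the claim, or $C\cap A=\emptyset$ and $|f|$ is bounded away from zero.
\end{proof}

\subsection{The Error Bound and the Margin Condition Are Automatic}

\begin{theorem}\label{thm:growth}
Consider a tame problem in which $\MM$ and $\JJ$ are bounded. There are $\beta\ge1$ and $\tau>0$ such that
\[
\tau\,\vartheta(\phi,\Sc)^\beta\le\JJ(\phi)-\JJ_*\qquad\text{for all }\phi\in\MM .
\]
The same $\beta$ can be used for all members of a tame family.
\end{theorem}

The loss itself may be unbounded here. If $\MM$ is closed and unbounded, $\JJ$ is lower semi-continuous and bounded on bounded sets, and some level set $[\JJ\le\JJ_0]$ with $\JJ_0>\JJ_*$ is bounded, the theorem applies to the intersection of $\MM$ with a large ball. This gives Assumption~2 of \citet{escande}.

The next result does not depend on the parametrization and allows any subanalytic $\MM$. Suppose that $l$ is bounded. The closure $\Fc$ of $\{l_\phi:\phi\in\MM\}$ in $L^2(\mu)$ is then compact. Define the set of optimal loss functions, and the distance to it, by
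\[
\Fc_*=\{f\in\Fc:\mu f=\JJ_*\},\qquad \varrho(\phi)=\min_{f\in\Fc_*}\|l_\phi-f\| .
\]

\begin{theorem}\label{thm:margin}
Consider a tame problem with a bounded loss. There are $\kappa\ge2$ and $\tau>0$ such that
\begin{equation}\label{eq:margin}
\tau\,\varrho(\phi)^\kappa\le\JJ(\phi)-\JJ_*\qquad\text{for all }\phi\in\MM .
\end{equation}
The same $\kappa$ can be used for all members of a tame family.
\end{theorem}

To illustrate the uniformity, consider the problems with $\MM\subseteq[0,1]^d$, $\Xsp=[0,1]^m$, $|l|\le1$ and a density proportional to some $p\le1$. Suppose that $\MM$ and the graphs of $l$ and $p$ are described by sign conditions on at most $k$ polynomials of degree at most $k$. These problems form finitely many tame families, indexed by the coefficients. Hence $\beta$ and $\kappa$ are bounded in terms of $(d,m,k)$ alone.

\subsection{Concentration in Probability}

For $\delta\in(0,1]$, let $\epsilon_n=n^{-1}\log(2n/\delta)$.

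\begin{theorem}\label{thm:concentration}
Consider a tame problem with a bounded loss, let $\kappa\geq 2$ satisfy \eqref{eq:margin}, and let $\gamma=\kappa/(2\kappa-2)\in(1/2,1]$. With probability at least $1-\delta$,
\begin{equation}\label{eq:empirical}
\hJJ(\phi)-\hJJ_*\ge\tfrac12\,\Ec(\phi)-c\,\epsilon_n^\gamma\qquad\text{for all }\phi\in\MM .
\end{equation}
On the same event, $\Ec\le c\,\epsilon_n^\gamma$ and $\varrho\le c\,\epsilon_n^{\gamma/\kappa}$ on $\hSc$. If $\MM$ is bounded and $\beta$ is given by Theorem~\ref{thm:growth}, then also
\[
\vartheta(\hSc;\Sc)\le c\left(\frac{\log(2n/\delta)}{n}\right)^{\gamma/\beta}.
\]
\end{theorem}

By \eqref{eq:empirical}, the empirical risk inherits the growth of $\JJ$ up to a polynomially small term. This takes the place of Assumption~4 of \citet{escande}, which asks that the \L{}ojasiewicz constant of $\hJJ$ stay bounded away from zero. That assumption can fail for tame problems, for instance if $\MM=\{-1,1\}$, $l(\phi,x)=\phi x$ and $\mu$ is uniform on $[-1,1]$.

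\subsection{Exact Rates in Expectation}

Let $\kappa_*<\infty$ be the infimum of the exponents $\kappa\ge2$ for which \eqref{eq:margin} holds, and set $a=1/(2\kappa_*-2)\in(0,1/2]$. The next theorem assumes that the optimal loss function is unique. The optimal parameter need not be.

\begin{theorem}\label{thm:exact}
Consider a tame problem with a bounded loss and $\Fc_*=\{f_*\}$. For every measurable choice of $\hphi\in\hSc$,
\begin{equation}\label{eq:exact}
\E[\varrho(\hphi)]+n^{-1/2}=n^{-a+o(1)},\qquad \E[\Ec(\hphi)]+n^{-1}=n^{-\frac12-a+o(1)} .
\end{equation}
If $\kappa_*>2$, these exponents are locally minimax. More precisely, for every $\eta>0$ and all large $n$, there is a measure $\nu$ satisfying Assumption~\ref{ass:measure} and $\chi^2(\nu|\mu)\le1/n$ with the following property. Every $\MM$-valued estimator based on $n$ samples has $\varrho\ge n^{-a-\eta}$ and $\Ec\ge n^{-1/2-a-\eta}$ with probability at least $1/6$ under one of the measures $\mu$ and $\nu$, where $\varrho$ and $\Ec$ are computed for that measure.
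\end{theorem}

Thus the rate is at least parametric, up to $n^{o(1)}$, when $\kappa_*=2$. When $\kappa_*>2$, the added terms in \eqref{eq:exact} are negligible and the learning curve is a power law.

\subsection{Limits of the Results}\label{sec:examples}

Let $U_1,U_2$ be independent and uniform on $(0,1)$, and let $v(x,u)=-(x/u)\mathbf 1_{u>x}$ for $x\in[0,1]$. Then $|v|\le1$ and $\E[v(x,U_1)]=x\log x$. Hence $w(x,y)=x+xy\log x$ is the risk of the bounded semi-algebraic loss $x+yv(x,U_1)$. The function $w^2$ in \eqref{eq:example} is the risk of the product of two independent copies of this loss.

\begin{description}
\item[The gradient inequality fails.] On the curve $x=e^{-1-1/y}$ one has $w=-xy$, $\partial_xw=0$ and $\partial_yw=-x(1+y)/y$. So $\JJ=w^2$ satisfies $\JJ=x^2y^2$ and $|\nabla\JJ|=2x^2(1+y)$ there. As $y\to0$, the curve tends to a global minimizer and $|\nabla\JJ|/\JJ^\theta\to0$ for every $\theta<1$.

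\item[Min-max problems are excluded.] The function $y\mapsto\max_{x\in[0,1]}(-w(x,y))=ye^{-1-1/y}$ is flat at its unique minimizer $y=0$. This is the mechanism of the example of \citet{kaiser}.

\item[The risk must be bounded.] The tame risk $(1+y\log x)^2+x$ on $(0,1]\times[0,1]$ has $\Sc=\{(0,0)\}$, and equals $e^{-1/y}$ on the curve $x=e^{-1/y}$.

\item[The measure must be tame.] For a standard Gaussian $X$, the risk $\P(|\phi X|>1)$ is flat at its unique minimizer $\phi=0$.

\item[The exponents can be irrational.] Let $\lambda\in(1,2)$ and $\MM=\{(x,y):0\le y\le1,\ y^2\le x\le y\}$. With an independent random sign $V$, consider
\[
l=\prod_{i=1}^2\bigl(yv(x,U_i)-\lambda xv(y,U_i)\bigr)+x^6+yV,\qquad \JJ=x^2y^2\log^2(x/y^\lambda)+x^6 .
\]
If $|\log(x/y^\lambda)|\ge1$ then $\JJ\ge y^6$, and otherwise $\JJ\ge e^{-6}y^{6\lambda}$. On the curve $x=y^\lambda$ one has $\JJ=y^{6\lambda}$. Moreover $\Sc=\{(0,0)\}$, $f_*=0$ and $y\le\varrho\le11y$. Hence $\kappa_*=6\lambda$, and Theorem~\ref{thm:exact} gives $\E[\vartheta(\hphi,\Sc)]=n^{-1/(12\lambda-2)+o(1)}$. For subanalytic functions, in contrast, the optimal \L{}ojasiewicz exponent is rational.
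\end{description}

\section{Proof of the Main Results}\label{sec:proofs}

The idea behind Theorem~\ref{thm:loj} is the following. If the inequality fails, there is a point with coordinates in $\T$ whose distance $t$ to $C\cap A$ is positive, while its distance to $A$ is smaller than every power of $t$. One erases from its coordinates all the terms that are smaller than every power of $t$. The series that remain form a field closed under the logarithm, and in this field a quantity smaller than every power of $t$ is zero. The new point therefore lies exactly in $C\cap A$, although it has moved by much less than $t$.

\subsection{A Normal Form for Bounded Constructible Functions}

Let $h(u)=u\log u$ on $[0,1]$, with $h(0)=0$. This function is $\frac12$-H\"older, because $h'\in L^2(0,1)$. The next lemma is closely related to the preparation theorem of \citet{cm13} for bounded functions. A direct proof is given.

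\begin{lemma}\label{lem:normal}
Every bounded constructible function $F$ on $D$ is a polynomial in $\Phi_1,\dots,\Phi_N$ and $h(\Phi_1),\dots,h(\Phi_N)$, for some subanalytic map $\Phi:D\to[0,1]^N$.
\end{lemma}

\begin{proof}
Let $\Bc(D)$ be the algebra of functions of this form. It contains the bounded subanalytic functions, and pull-backs by subanalytic maps preserve this form. Since indicator functions belong to $\Bc(D)$, membership can be checked on a finite subanalytic cover of $D$.

\emph{Reduction.} Write $F$ as a polynomial in subanalytic functions $g_1,\dots,g_r$ and in the logarithms of some of them. Replace $D$ by its image under the map with components $(g_i,1)/\sqrt{1+g_i^2}$, through which $F$ factors. Then $D\subseteq[-1,1]^{2r}$, and each $g_i$ is a quotient of two coordinates with a positive denominator. This situation is inherited by subsets of $D$, and the proof is by induction on $k=\dim D$. The case $k=0$ is trivial. After a partition, each coordinate is either identically zero or nowhere zero on $D$. Let $w$ be the product of the coordinates of the second kind.

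\emph{Resolution.} By Fact~\ref{fact:res}(i), $\overline D=\zeta(Y)$ with $\zeta$ analytic and $Y$ a compact manifold of dimension $k$. Discard the components of $Y$ on which $\zeta$ has rank less than $k$ everywhere; their images have dimension less than $k$. On the other components, $\zeta$ has rank $k$ on a dense open set. Since $\dim(\overline D\setminus D)<k$, the set $\zeta^{-1}(D)$ is dense in them. In particular $w\circ\zeta$ is not identically zero on any of them. By Fact~\ref{fact:res}(ii), which preserves this density, one may assume that $w\circ\zeta$ is locally a monomial times a unit. The same then holds for each of its factors.

Cover $Y$ by finitely many small coordinate cubes, split each into orthants, and identify each orthant with $[0,1]^k$. In such a chart, every non-zero $g_i\circ\zeta$ is a monomial with integer exponents times a unit. By density, the unit is positive if $\log g_i$ occurs in $F$. If the cubes are small enough, the units and these logarithms of units are given by power series converging near $[-1,1]^k$. Hence $F\circ\zeta$ agrees on $(0,1]^k\cap\zeta^{-1}(D)$ with an absolutely convergent series
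\begin{equation}\label{eq:series}
G(y)=\sum_{\alpha,j}c_{\alpha,j}\prod_{i=1}^k y_i^{j_i}(\log y_i)^{\alpha_i},
\end{equation}
where $\alpha$ ranges over a finite subset of $\N^k$ and $j\in\mathbb Z^k$ is bounded from below. The function $G$ is continuous on $(0,1]^k$, so it is bounded by density.

\emph{Each term is bounded.} Fix $i$ and write $G=\sum_{b,e}G_{b,e}(y')\,y_i^b(\log y_i)^e$, where $y'$ denotes the other variables. For fixed $y'$, unless all coefficients vanish, this sum is equivalent as $y_i\to0$ to its non-zero term with the smallest $b$ and, for this $b$, the largest $e$. Thus $G_{b,e}\equiv0$ if $b<0$, or if $b=0$ and $e>0$. The same argument, applied to one variable at a time, shows that a series of the form \eqref{eq:series} that vanishes identically has zero coefficients. Consequently $c_{\alpha,j}\ne0$ implies that $j_i\ge0$ for all $i$, and that $j_i\ge1$ whenever $\alpha_i>0$. Therefore
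\[
G(y)=\sum_\alpha G_\alpha(y)\prod_{i:\,\alpha_i>0}y_i(\log y_i)^{\alpha_i},
\]
with $G_\alpha$ analytic near $[0,1]^k$. Since $y(\log y)^e=e^e\,h(y^{1/e})^e$ for every integer $e\ge1$, it follows that $G\in\Bc((0,1]^k)$.

\emph{Conclusion.} Composing $G$ with a subanalytic section of $\zeta$ shows that $F$ has the required form on $D\cap\zeta((0,1]^k)$. The part of $D$ not covered by these sets lies in the images of the faces $\{y_i=0\}$ and of the discarded components. It has dimension less than $k$, and the induction hypothesis applies to it.
\end{proof}

\subsection{Truncation of Transseries}

Fix a positive infinitesimal $t\in\T$. Call $f\in\T$ \emph{moderate} if $|f|\le t^{-N}$ for some $N\in\N$, and \emph{negligible} if $|f|\le t^N$ for all $N\in\N$. The moderate elements form a ring containing $\R$, in which the negligible ones form an ideal. Let $K_t$ be the set of transseries whose monomials are all moderate and not negligible. It is a copy of the residue field of this ring. Such residue fields were studied, for other purposes, by \citet{dmm97} and \citet{kuhlmann}.

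\begin{lemma}\label{lem:trunc}
(i) Every moderate element differs from an element of $K_t$ by a negligible one.
(ii) The only negligible element of $K_t$ is $0$.
(iii) The set $K_t$ is a field containing $\R$, closed under subanalytic functions and under the logarithm of positive elements.
\end{lemma}

\begin{proof}
A non-zero series is moderate, or negligible, exactly when its leading monomial is. This gives (ii). It also shows that all monomials of a moderate series are moderate, and that the sum of its terms with negligible monomials is negligible. Removing these terms gives (i).

The moderate non-negligible monomials form a divisible group $\Delta$, and $K_t$ is the increasing union of the Hahn fields $\R((\Delta\cap\Mon_j))$. So $K_t$ is real closed and closed under restricted analytic functions, and Fact~\ref{fact:T}(iii) applies. Finally, let $f=c\,\mm(1+\varepsilon)\in K_t$ be positive, so that
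\[
\log f=\log\mm+\log c+\log(1+\varepsilon).
\]
The last two terms belong to $K_t$. The first is moderate, because $|\log\mm|\le\mm+\mm^{-1}$. Its monomials are therefore moderate, and by Fact~\ref{fact:T}(ii) none of them is negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loj}}

\begin{proof}
It suffices to treat families. By Lemma~\ref{lem:normal}, $F=G\circ\Phi$, where $\Phi$ is subanalytic with values in $[0,1]^N$ and $G:[0,1]^N\to\R^k$ is polynomial in the $u_i$ and the $h(u_i)$. In particular, for some real $L$,
\begin{equation}\label{eq:holder}
|G(u)-G(u')|\le L\,|u-u'|^{1/2}.
\end{equation}
The compact sets $W_s=\overline{\Phi(s,D_s)}$ form a subanalytic family, and $C_s=G(W_s)$. Let $B_s=C_s\cap A_s$. These sets form a definable family.

Suppose that the theorem is false. For every $\beta\ge1$ there are then a parameter $s$ with $B_s\ne\emptyset$ and points $y_j\in C_s\setminus B_s$ such that $\vartheta(y_j,A_s)/\vartheta(y_j,B_s)^\beta\to0$. It follows that $\vartheta(y_j,A_s)\to0$, and by compactness that $\vartheta(y_j,B_s)\to0$. Hence the following first-order statement holds in $\Rexp$:
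\begin{quote}
For every $\beta\ge1$ there is an $s$ with $B_s\neq\emptyset$ such that, for every $\varepsilon>0$, some $u\in W_s$ satisfies $0<\vartheta(G(u),B_s)<\varepsilon$ and $\vartheta(G(u),A_s)\le\vartheta(G(u),B_s)^\beta$.
\end{quote}
It therefore holds in $\T$, where the rest of the proof takes place. Choose $\beta\in\T$ larger than every integer, and let $s$ be given by the statement. The coordinates of $s$ belong to some $\R((\Mon_j))$. By Fact~\ref{fact:T}(i), there is a positive infinitesimal $\varepsilon$ such that $\Mon_j\subset(\varepsilon,1/\varepsilon)$. Take the corresponding $u\in W_s$ and put
\[
t=\vartheta(G(u),B_s)\in(0,\varepsilon).
\]
At this scale $t$, the coordinates of $s$ lie in $K_t$, and $\vartheta(G(u),A_s)\le t^\beta$ is negligible.

By Lemma~\ref{lem:trunc}(i), there is $\bar u\in K_t^N$ such that $|u-\bar u|$ is negligible. The distance $\vartheta(\bar u,W_s)$ is the value of a subanalytic function at $(s,\bar u)$, so it belongs to $K_t$. It is also negligible, hence zero. Since $W_s$ is closed, $\bar u\in W_s$ and $G(\bar u)\in C_s$.

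As $K_t$ is closed under the logarithm, $G(\bar u)\in K_t^k$. By \eqref{eq:holder}, $|G(u)-G(\bar u)|$ is negligible. Therefore $\vartheta(G(\bar u),A_s)$ is negligible. It is the value of a subanalytic function at $(s,G(\bar u))$, so it belongs to $K_t$ and vanishes. Thus $G(\bar u)\in B_s$, and $t\le|G(u)-G(\bar u)|\le t^2$. This contradicts $0<t<1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:growth} and~\ref{thm:margin}}

Replacing $l(\phi,x)$ by $l(\phi,T(u))$ changes neither the risks nor the $L^2$ distances. In the rest of Section~\ref{sec:proofs}, it is therefore assumed that $\mu=Z^{-1}p(u)\,du$ on $\R^q$, with $Z=\int p$. By Fact~\ref{fact:int}, expectations of subanalytic functions are then constructible in their parameters.

In a family, $Z(s)$ is constructible. Since $|\log g|\le g+1/g$, it has a subanalytic upper bound. After dividing $p$ by this bound, one has $Z\le1$. A bounded expectation multiplied by $Z(s)$ is then bounded and jointly constructible. This positive factor only affects $\tau$, and it is omitted below. Real numbers that depend on $s$, such as $\JJ_*$, are treated as additional free parameters when Theorem~\ref{thm:loj} is applied. With these conventions, the proofs also give the statements about families.

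\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Apply Theorem~\ref{thm:loj} to $F(\phi)=(\JJ(\phi),\phi)$ and $A=(-\infty,\JJ_*]\times\R^d$. Then $C\cap A=\{\JJ_*\}\times\Sc$ is not empty, and $\vartheta(F(\phi),A)=\Ec(\phi)$.
\end{proof}

For Theorem~\ref{thm:margin}, the set $\Fc$ is first embedded in a Euclidean space by finitely many moments. The dimension count is the one used by \citet{sontag} for parameter identification. Let
\[
e_z(u)=\exp\Bigl(\langle z,u\rangle\big/\sqrt{1+|u|^2}\Bigr),\qquad z\in(-1,1)^q,\ u\in\R^q .
\]
The argument of the exponential is bounded, so this function is bounded and subanalytic in $(z,u)$.

\begin{lemma}\label{lem:moments}
Suppose that $l$ is bounded. Every element of $\Fc$ has a bounded subanalytic representative. Moreover, there are $z_1,\dots,z_N\in(-1,1)^q$ such that the map
\[
\Lambda f=\bigl(\mu f,\ \mu(fe_{z_1}),\dots,\mu(fe_{z_N})\bigr)
\]
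is injective on $\Fc$. In a tame family, $N$ does not depend on $s$.
\end{lemma}

\begin{proof}
Let $(f_b)_{b\in I}$ be the pointwise closure of the family of all the $l_\phi$, for all values of $s$. It is a subanalytic family by Fact~\ref{fact:lim}. An element of $\Fc$ is the almost everywhere limit of a sequence $l_{\phi_j}$. It agrees almost everywhere with any pointwise cluster point of this sequence, hence with some $f_b$.

Fix $s$, and let $b,b'$ satisfy $\|f_b-f_{b'}\|>0$. The image of $(f_b-f_{b'})\mu$ under the injective map $u\mapsto u/\sqrt{1+|u|^2}$ is a non-zero signed measure with bounded support. Its Laplace transform $z\mapsto\mu((f_b-f_{b'})e_z)$ is analytic and not identically zero. Its zero set in $(-1,1)^q$ is definable with empty interior, so it has dimension at most $q-1$. The definable set
\[
\bigl\{(b,b',z_1,\dots,z_N):\ \|f_b-f_{b'}\|>0,\ \ \mu((f_b-f_{b'})e_{z_i})=0\text{ for all }i\bigr\}
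\]
thus has dimension at most $2\dim I+N(q-1)$. For $N=2\dim I+1$, this is less than $Nq$. So some $(z_1,\dots,z_N)$ lies outside its projection, and any such point has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
The map $\Lambda$ is continuous and injective on the compact set $\Fc$, so its inverse is uniformly continuous. Corollary~\ref{cor:two} therefore applies to the bounded constructible functions $|\Lambda l_\phi-\Lambda l_\psi|^2$ and $\|l_\phi-l_\psi\|^2$ on $\MM\times\MM$. By density,
\[
\|f-g\|^{\beta_1}\le c\,|\Lambda f-\Lambda g|\qquad\text{for all }f,g\in\Fc .
\]
Next apply Theorem~\ref{thm:loj} to $F(\phi)=\Lambda l_\phi$ and $A=(-\infty,\JJ_*]\times\R^N$. Here $C=\Lambda(\Fc)$ and $C\cap A=\Lambda(\Fc_*)$, so that
\[
\vartheta\bigl(\Lambda l_\phi,\Lambda(\Fc_*)\bigr)^{\beta_2}\le c\,\Ec(\phi).
\]
Together these give $\varrho^{\beta_1\beta_2}\le c\,\Ec$. As $\varrho$ is bounded, \eqref{eq:margin} holds with $\kappa=\max(2,\beta_1\beta_2)$. In a family, the $z_i$ are included among the parameters, and $\beta_1,\beta_2$ do not depend on $s$.
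\end{proof}

\subsection{Proof of Theorem~\ref{thm:concentration}}

The only empirical process estimate needed is the following standard one. Its derivation is recalled in Appendix~\ref{app:dev}.

\begin{lemma}\label{lem:dev}
Let $\mathcal G$ be a uniformly bounded subanalytic family of functions. With probability at least $1-\delta$, every $g\in\mathcal G$ satisfies $|\mu_ng-\mu g|\le c\,(\|g\|\sqrt{\epsilon_n}+\epsilon_n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Since $l$ is bounded, one may assume that $\epsilon_n\le1$. Work on the event of Lemma~\ref{lem:dev} for the family $(l_\phi-l_\psi)$. Given $\phi$, let $f\in\Fc_*$ be nearest to $l_\phi$, and choose $\psi_j$ with $l_{\psi_j}\to f$ in $L^2(\mu)$. For every $j$ one has $\hJJ(\phi)-\hJJ_*\ge\mu_n(l_\phi-l_{\psi_j})$. Applying the lemma and letting $j\to\infty$ gives
\[
\hJJ(\phi)-\hJJ_*\ge\Ec(\phi)-c\,\varrho(\phi)\sqrt{\epsilon_n}-c\,\epsilon_n .
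\]
By Young's inequality and \eqref{eq:margin},
\[
c\,\varrho\sqrt{\epsilon_n}\le\tfrac\tau2\varrho^\kappa+c'\epsilon_n^\gamma\le\tfrac12\Ec+c'\epsilon_n^\gamma .
\]
Since $\epsilon_n\le\epsilon_n^\gamma$, this proves \eqref{eq:empirical}. On $\hSc$, the left-hand side of \eqref{eq:empirical} is at most $1/n\le2\epsilon_n^\gamma$, so $\Ec\le c\,\epsilon_n^\gamma$. The other bounds follow from Theorems~\ref{thm:margin} and~\ref{thm:growth}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
The upper bounds in \eqref{eq:exact} follow from Theorem~\ref{thm:concentration} with $\delta=1/n$ and $\kappa$ arbitrarily close to $\kappa_*$, because $\kappa_*a=a+1/2$. The lower bounds are trivial if $\kappa_*=2$. Assume from now on that $\kappa_*>2$, so that $a<1/2$.

\emph{The growth function.} Let $\omega(r)=\inf\{\Ec(\phi):\varrho(\phi)\ge r\}$. This function is non-decreasing, positive by Theorem~\ref{thm:margin}, and finite for small $r$ since $\varrho\not\equiv0$. It is definable, because $f_*$ has a subanalytic representative. Hence $\log\omega(r)/\log r$ has a limit as $r\to0$. An exponent $\kappa\ge2$ satisfies \eqref{eq:margin} if it is larger than this limit, and does not if it is smaller. Therefore
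\begin{equation}\label{eq:omega}
\omega(r)=r^{\kappa_*+o(1)}\qquad(r\to0).
\end{equation}

\emph{A competitor.} Fix $\eta\in(0,1/2-a)$, and put $r=n^{-a-\eta}$ and $r'=n^{-a-2\eta}$. Choose $\psi\in\MM$, depending on $n$, with $\varrho(\psi)\ge r$ and $\Ec(\psi)\le2\omega(r)$. Let $g=l_\psi-f_*$ and let $\sigma^2$ be its variance. By \eqref{eq:omega} and the identity $a(\kappa_*-1)=1/2$,
\begin{equation}\label{eq:competitor}
0\le\mu g=o(r/\sqrt n),\qquad\sigma\ge(1-o(1))\,r,\qquad\sigma\sqrt n\to\infty .
\end{equation}

\emph{Lower bound for ERM.} The functions $g$ are uniformly bounded. By \eqref{eq:competitor} and Lindeberg's theorem, $\sqrt n\,\mu_ng/\sigma$ converges in law to a standard Gaussian variable, which is below $-1/2$ with probability greater than $0.3$. For large $n$, it follows that with probability at least $0.3$,
\[
\hJJ(\psi)-\mu_nf_*\le-\frac{r}{3\sqrt n}.
\]
Now apply Lemma~\ref{lem:dev} to the family $(l_\phi-f_*)$ with $\delta=1/n$. With probability at least $1-1/n$, every $\phi$ with $\varrho(\phi)\le r'$ satisfies
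\[
\hJJ(\phi)-\mu_nf_*\ge-c\left(r'\sqrt{\frac{\log n}{n}}+\frac{\log n}{n}\right)=-o\left(\frac r{\sqrt n}\right).
\]
Since also $1/n=o(r/\sqrt n)$, no such $\phi$ belongs to $\hSc$ when both events occur. So with probability at least $1/4$, all of $\hSc$ satisfies $\varrho\ge r'$ and $\Ec\ge\omega(r')$. As $\eta$ is arbitrary, \eqref{eq:omega} gives the lower bounds in \eqref{eq:exact}.

\emph{Lower bound for all estimators.} This is Le Cam's two-point method. Define
\[
d\nu=\Bigl(1-\frac{g-\mu g}{\sigma\sqrt n}\Bigr)d\mu .
\]
For large $n$ the density lies in $[1/2,2]$. Thus $\nu$ satisfies Assumption~\ref{ass:measure} and defines the same set $\Fc$. Moreover $\chi^2(\nu|\mu)=1/n$, so the total variation distance between $\mu^{\otimes n}$ and $\nu^{\otimes n}$ is at most $\frac12\sqrt{e-1}<2/3$.

One has $\nu g=\mu g-\sigma/\sqrt n\le-r/(2\sqrt n)$. On the other hand, the Cauchy--Schwarz inequality gives $\nu(f-f_*)\ge-\|f-f_*\|/\sqrt n$ for every $f\in\Fc$. For large $n$, each $f\in\Fc$ with $\|f-f_*\|\le3r'$ therefore has excess risk at least $r/(4\sqrt n)$ under $\nu$. In particular, if $\varrho(\phi)\le r'$, then $l_\phi$ has at least this excess risk under $\nu$, and lies at $L^2(\nu)$ distance at least $r'$ from the loss functions that are optimal for $\nu$.

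For any estimator $\widetilde\phi$,
\[
\mu^{\otimes n}\bigl(\varrho(\widetilde\phi)>r'\bigr)+\nu^{\otimes n}\bigl(\varrho(\widetilde\phi)\le r'\bigr)\ge1/3,
\]
so one of the two terms is at least $1/6$. In both cases, under the corresponding measure, the distance is at least $r'$ and the excess risk is at least $\min(\omega(r'),r/(4\sqrt n))$. Taking $\eta$ small enough concludes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Barycenters on Analytic Manifolds}

Let $\MM=\Xsp$ be a compact connected analytic submanifold of $\R^d$ of positive dimension, endowed with an analytic Riemannian metric and its geodesic distance $\rho$. Spheres, Grassmannians and compact connected Lie groups are examples. Let $l(\phi,x)=\rho(\phi,x)^2$.

\begin{corollary}
Suppose that $\mu$ has a subanalytic density with respect to the Riemannian volume. Then the variance inequality $\tau\rho(\phi,\Sc)^\beta\le\JJ(\phi)-\JJ_*$ holds on $\MM$ for some finite $\beta\geq 2$, and the empirical barycenters approach $\Sc$ at a polynomial rate. If $\Sc=\{\phi_*\}$ and $\beta_*$ is the infimum of these exponents, then
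\[
\E[\rho(\hphi,\phi_*)]+n^{-1/2}=n^{-\frac1{2\beta_*-2}+o(1)} .
\]
\end{corollary}

For such measures, smeariness thus always has finite order. Nothing is assumed about the curvature, the size of the support or the cut locus.

\begin{proof}
The distance $\rho$ is subanalytic \citep{tamm}, and it is comparable to $\vartheta$. Cut $\MM$ into finitely many subanalytic pieces, each relatively compact in an analytic chart, and place their images disjointly in $\R^{\dim\MM}$. This verifies Assumption~\ref{ass:measure}. The first claims now follow from Theorems~\ref{thm:growth} and~\ref{thm:concentration}.

If $\Sc=\{\phi_*\}$, then $\Fc_*=\{l_{\phi_*}\}$. By Theorem~\ref{thm:exact}, it suffices to show that $\varrho$ is comparable to $\rho(\cdot,\phi_*)$. The upper bound holds because $l$ is Lipschitz. Suppose that $\varrho(\phi_j)/\rho(\phi_j,\phi_*)\to0$. Then $\JJ(\phi_j)\to\JJ_*$, so along a subsequence $\phi_j$ tends to $\phi_*$ with a limiting unit direction $v$. For $x$ outside the cut locus of $\phi_*$, which is a null set,
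\[
\frac{l(\phi_j,x)-l(\phi_*,x)}{\rho(\phi_j,\phi_*)}\longrightarrow-2\langle v,\log_{\phi_*}x\rangle .
\]
By Fatou's lemma, this limit vanishes $\mu$-almost everywhere. This is impossible since $\mu$ has a density.
\end{proof}

\subsection{Classification and Clustering}

Let $(g_\phi)_{\phi\in\R^d}$ be a subanalytic family of classifiers with values in $\{-1,1\}$, such as the signs of the ReLU networks of a given architecture with unrestricted weights. Let the input $Y$ satisfy Assumption~\ref{ass:measure}, and let the label $V$ have a subanalytic regression function $\P(V=1\,|\,Y=y)$. The label can be generated by comparing this function with an independent uniform variable, so the problem with the $0$--$1$ loss is tame. Theorem~\ref{thm:concentration} gives the following.

\begin{corollary}
There is $\gamma>1/2$ such that, with probability at least $1-\delta$, every empirical minimizer satisfies
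\[
\P(g_{\hphi}(Y)\ne V)-\inf_\phi\P(g_\phi(Y)\ne V)\le c\left(\frac{\log(2n/\delta)}n\right)^\gamma ,
\]
where the probabilities on the left are over a new pair $(Y,V)$.
\end{corollary}

Here $\|l_\phi-l_\psi\|^2=\P(g_\phi(Y)\ne g_\psi(Y))$, so \eqref{eq:margin} is the margin condition of \citet{tsybakov}, relative to the best classifiers in the closure of the model. The Bayes classifier need not belong to the model, and the infimum need not be attained. There is no conflict with the minimax rate $n^{-1/2}$, since $c$ and $\gamma$ depend on $\mu$.

For $k$-means, take $l(\phi,x)=\min_{j\le k}|x-\phi_j|^2$, with the data and the centers in a closed ball. Under Assumption~\ref{ass:measure}, Theorem~\ref{thm:concentration} gives a polynomial rate for the centers, and a rate polynomially faster than $n^{-1/2}$ for the distortion. Neither the positive definite Hessian of \citet{pollard} nor the margin condition of \citet{levrard} is required. If the optimal centers are unique up to relabeling, Theorem~\ref{thm:exact} applies as well.

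\subsection{Expectation Constraints}

Let $\JJ_0,\dots,\JJ_k$ be lower semi-continuous tame risks with bounded losses, for the same measure $\mu$ and the same compact set $\MM$. Consider the minimization of $\JJ_0$ subject to $\JJ_i\le0$ for $1\le i\le k$. Suppose that this problem is feasible, and let $\JJ_*$ be its value and $\Sc$ its set of solutions.

\begin{corollary}
There are $\beta\ge1$ and $\tau>0$ such that, for all $\phi\in\MM$,
\[
\tau\,\vartheta(\phi,\Sc)^\beta\le(\JJ_0(\phi)-\JJ_*)_++\sum_{i=1}^k\JJ_i(\phi)_+ .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:loj} to $F(\phi)=(\JJ_0(\phi),\dots,\JJ_k(\phi),\phi)$ and $A=(-\infty,\JJ_*]\times(-\infty,0]^k\times\R^d$. By lower semi-continuity, the last component of every point of $C\cap A$ belongs to $\Sc$.
\end{proof}

By Lemma~\ref{lem:dev}, with probability at least $1-\delta$, all the differences $|\hJJ_i-\JJ_i|$ are uniformly bounded by $b_n=c\sqrt{\epsilon_n}$. Let $\hphi$ minimize $\hJJ_0$, up to an error $b_n$, under the relaxed constraints $\hJJ_i\le b_n$. The true solutions satisfy these constraints, so $\JJ_0(\hphi)\le\JJ_*+3b_n$ and $\JJ_i(\hphi)\le2b_n$. Hence $\vartheta(\hphi,\Sc)\le c\,\epsilon_n^{1/(2\beta)}$, without any constraint qualification.

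\section{Discussion}

For tame problems, the growth conditions on which the theory of ERM relies do not have to be assumed. Integration destroys subanalyticity, the gradient inequality and the rationality of the exponents, but it preserves the error bound. This is enough for polynomial concentration and for fast rates.

The results are finite-dimensional and give no explicit constants. They therefore complement the dimension-free bounds of \citet{escande} and do not replace them. The proof bounds the exponents of semi-algebraic problems in terms of their dimensions and degrees, but it does not compute such a bound, and it would be useful to have one. Two questions on exact rates also remain open. The first is whether a power law as in \eqref{eq:exact} holds when there are several optimal loss functions. The second is whether the distance between parameters has an exact exponent when it is not comparable to a power of $\varrho$.

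\appendix

\section{Proof of Lemma~\ref{lem:dev}}\label{app:dev}

\begin{proof}
One may assume that $|g|\le1$ on $\mathcal G$ and that $\mathcal G=-\mathcal G$. For $\sigma\in(0,1]$, let $Z_\sigma$ be the supremum of $\mu_ng-\mu g$ over the $g\in\mathcal G\cup\{0\}$ with $\|g\|\le\sigma$. This class has a Borel parametrization, and $Z_\sigma$ is a definable, hence measurable, function of the sample. As $\mathcal G$ is a VC-subgraph class, its covering numbers at radius $r$ are at most $(c/r)^c$ in $L^2$ of any probability measure. For such classes, Proposition~2.1 of \citet{gine} gives
\[
\E Z_\sigma\le c\left(\sigma\sqrt{\frac{\log(2/\sigma)}n}+\frac{\log(2/\sigma)}n\right).
\]
By Talagrand's inequality \citep{bousquet}, with probability at least $1-e^{-x}$,
\[
Z_\sigma\le2\,\E Z_\sigma+c\left(\sigma\sqrt{x/n}+x/n\right).
\]
Take $x=\log(2n/\delta)$ and a union bound over $\sigma=2^{-j}$ for $0\le j\le\lceil\frac12\log_2n\rceil$. With probability at least $1-\delta$, all these values satisfy $Z_\sigma\le c(\sigma\sqrt{\epsilon_n}+\epsilon_n)$. For each $g$, one of them satisfies $\|g\|\le\sigma\le2\|g\|+n^{-1/2}$, which gives the claim.
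\end{proof}

\end{document}
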